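\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pop}{\mathsf{Pop}}
\DeclareMathOperator{\Ung}{Ung}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\e}{\mathbf e}

\begin{document}
\title{Ungar's Direction Theorem for Finite Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ungar proved that $n$ noncollinear points in the plane determine at least $2\lfloor n/2\rfloor$ directions. His theorem is a lower bound for the number of moves needed to descend through the weak order on $S_n$, where a move replaces an element by the meet of some of the elements it covers and a single jump from top to bottom is forbidden. We determine the minimum number of such moves in every finite irreducible Coxeter group. The companion theorem on pop-stack-sorting is governed by the Coxeter number in all types, but this one is not. The minimum is the Coxeter number in types $B_n$, $D_4$, $D_5$, $H_3$, $H_4$, and $I_2(m)$. It is $2n-4$ in type $D_n$ for $n\geq 6$, and it is $8$, $8$, $14$, and $24$ in types $F_4$, $E_6$, $E_7$, and $E_8$. We deduce lower bounds for the number of directions in a planar projection of a root system. We also solve a problem of Defant by showing that the finite $\Pop$-trivial lattices are exactly the sectionally complemented ones.
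\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

\subsection{Ungar's Two Theorems}
Let $M$ be a finite lattice. In \cite{DefantMeeting}, Defant studied the \dfn{pop-stack-sorting operator}
\[\Pop_M(x)=\bigwedge(\{y\in M:y\lessdot x\}\cup\{x\}).\]
More generally, an \dfn{Ungar move} sends $x$ to $\bigwedge(T\cup\{x\})$, where $T$ is any set of elements covered by $x$ \cite{DefantLi}. These moves give rise to Markov chains \cite{DefantLi,Shen} and to combinatorial games \cite{DKW}.

The subject goes back to a paper of Ungar \cite{Ungar}, which proves two theorems about the right weak order on $S_n$. The first concerns slow sorting: every forward orbit of $\Pop$ has at most $n$ elements. Defant \cite{DefantCoxeter} extended it to all finite irreducible Coxeter groups, where the maximum orbit size is the Coxeter number $h$. There are also versions for $\nu$-Tamari lattices \cite{DefantMeeting} and Cambrian lattices \cite{BDH}.

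The second theorem concerns fast sorting. Apart from the single move that jumps from the top of the weak order to the bottom, every route from top to bottom uses at least $2\lfloor n/2\rfloor$ Ungar moves. Through the allowable sequences of Goodman and Pollack \cite{GP}, this settles Scott's problem \cite{Scott} on the number of directions determined by $n$ noncollinear points; see \cite{AZ} for an exposition. It is the main result of Ungar's paper, but we know of no extension to general Coxeter groups. The goal of this article is to supply one.

\subsection{Allowable Sequences in Coxeter Groups}
Throughout, $(W,S)$ is a finite irreducible Coxeter system of rank at least $2$, with length function $\ell$ and longest element $w_0$. Let $w_0(J)$ be the longest element of the parabolic subgroup $W_J$. The Ungar moves in the right weak order are the maps $w\mapsto ww_0(J)$, where $J$ is a set of right descents of $w$. This leads to our main definition.

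\begin{definition}
An \dfn{allowable sequence} of length $k\geq 2$ is a sequence $(J_1,\ldots,J_k)$ of nonempty subsets of $S$ such that
\[w_0=w_0(J_1)\cdots w_0(J_k)\qquad\text{and}\qquad \ell(w_0)=\sum_{t=1}^k\ell(w_0(J_t)).\]
The \dfn{Ungar number} $\Ung(W)$ is the minimum length of an allowable sequence.
\end{definition}

Alternating between the two color classes of the Coxeter graph yields an allowable sequence of length $h$ (see \cite[Section~3.17]{Humphreys} and \cite{Castella}). Hence, $\Ung(W)\leq h$. Since $S_n$ has Coxeter number $n$, one might guess that $\Ung(W)\geq 2\lfloor h/2\rfloor$ in general. Our main theorem shows that this guess is wrong and gives the correct value in every type.

\begin{theorem}\label{ThmMain}
The Ungar numbers of the finite irreducible Coxeter groups are as follows.
\[\begin{array}{c|cccccccccccc}
W&\underset{n\geq4}{A_{n-1}}&B_n&D_4&D_5&\underset{n\geq 6}{D_n}&E_6&E_7&E_8&F_4&H_3&H_4&I_2(m)\\[6pt]\hline
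h&n&2n&6&8&2n-2&12&18&30&12&10&30&m\\
\Ung(W)&2\lfloor n/2\rfloor&2n&6&8&2n-4&8&14&24&8&10&30&m
\end{array}\]
\end{theorem}

Observe that $\Ung(W)$ is always a degree of $W$. When it is not $h$, it is the largest even degree smaller than $h$. The proof does not rely on a computer search.

As in type $A$, the theorem has a geometric consequence. Let $\Phi$ be the root system of $W$ in the reflection representation $V$.

\begin{corollary}\label{CorDirections}
If $\pi:V\to\mathbb R^2$ is a linear surjection that kills no root, then the vectors in $\pi(\Phi)$ span at least $\Ung(W)$ distinct lines. This bound is attained in every type, with the possible exceptions of $D_n$ $(n\geq 6)$, $E_7$, and $E_8$.
\end{corollary}

In type $A$, the vectors in $\pi(\Phi)$ are the differences of $n$ noncollinear points, so this is Ungar's direction theorem.

Let us separate what is new from what is known. The entry for type $A$ is Ungar's, and we use it without reproving it. Type $B$ follows from it by folding, and the dihedral case is trivial. The sequences of length $8$ in types $E_6$ and $F_4$ come from known admissible partitions in the sense of M\"uhlherr \cite{Muhlherr,Castella}. To our knowledge, the lower bounds in types $D$, $E$, $F$, and $H$ are new, as are the optimal sequences in types $D_n$ $(n\geq6)$, $E_7$, and $E_8$.

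Our starting point is Ungar's idea of fixing a barrier and showing that a large move across it forces a long wait. Outside of types $A$ and $B$, a move can accomplish more than its waiting time accounts for. In type $D$, we overcome this by letting the position of the barrier depend on the sequence. In types $E_7$ and $E_8$, we follow individual weights across the barrier and show that the gains cancel when we average over these weights.

\subsection{Outline}
Section~\ref{SecTrivial} characterizes the lattices in which one Ungar move always suffices; it is independent of the rest of the article. Section~\ref{SecBarriers} develops general tools and treats types $A$, $B$, and $I$. Sections~\ref{SecD}, \ref{SecH}, and~\ref{SecE} handle type $D$, type $H$, and types $E$ and $F$, respectively. We prove Corollary~\ref{CorDirections} in Section~\ref{SecDirections}, and we list open problems in Section~\ref{SecFuture}.

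\section{$\Pop$-Trivial Lattices}\label{SecTrivial}

A finite lattice $M$ is \dfn{$\Pop$-trivial} if $\Pop_M(x)=\widehat0$ for all $x\in M$. Defant \cite[Section~2]{DefantMeeting} proved that geometric lattices have this property and asked for a characterization. Recall that $M$ is \dfn{sectionally complemented} if for all $y\leq x$, there is some $z$ with $y\vee z=x$ and $y\wedge z=\widehat0$. The following proof adapts the classical argument relating minimal supplements to Frattini subgroups.

\begin{theorem}
A finite lattice is $\Pop$-trivial if and only if it is sectionally complemented.
\end{theorem}

\begin{proof}
Suppose $M$ is sectionally complemented, and let $z$ be a complement of $\Pop_M(x)$ in $[\widehat0,x]$. If $z<x$, then some element covered by $x$ lies above both $z$ and $\Pop_M(x)$, which is impossible. Thus, $z=x$, and $\Pop_M(x)=\widehat0$.

Conversely, suppose $M$ is $\Pop$-trivial, and let $y\leq x$. Choose $z$ minimal such that $y\vee z=x$. If $y\wedge z\neq\widehat 0=\Pop_M(z)$, then some $z'\lessdot z$ is not above $y\wedge z$. Then $z'\vee(y\wedge z)=z$, so $y\vee z'=x$. This contradicts the minimality of $z$.
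\end{proof}

\section{Barriers}\label{SecBarriers}

We refer to \cite{BB,Humphreys} for background on Coxeter groups. We identify $S$ with the vertex set of the Coxeter graph. Let $\alpha_s$ and $\omega_s$ be the simple roots and fundamental weights, and let $\Phi_J$ be the root system of $W_J$. We write $[v]_s$ for the coefficient of $\alpha_s$ in a vector $v$. In types $D$, $E$, and $H$, all roots have squared length $2$.

Fix an allowable sequence $(J_1,\ldots,J_k)$, and extend it to all $t\in\mathbb Z$ by setting $J_{t+k}=w_0J_tw_0$. Any $k$ consecutive terms, read forward or backward, form an allowable sequence. We may therefore shift or reverse time. We call $J_t$ the \dfn{move} at time $t$, and we say its elements are \dfn{used} at time $t$. Every move is a proper subset of $S$.

Define $u_t\in W$ by $u_0=1$ and $u_t=u_{t-1}w_0(J_t)$. The move at time $t$ \dfn{crosses} the roots in $u_{t-1}\Phi_{J_t}=u_t\Phi_{J_t}$. Because lengths add, each root is crossed exactly once during any $k$ consecutive moves. For $v\in V$, put $v_t=u_t^{-1}v$. Then
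\[v_t=w_0(J_t)v_{t-1}\qquad\text{and}\qquad v_{t+k}=w_0v_t.\]

\begin{lemma}\label{LemNeighbor}
Let $s\in S$ and $t\in\mathbb Z$. Then $s$ is used at some time strictly between $t$ and $t+k$. Moreover, strictly between any two uses of $s$, some neighbor of $s$ is used. In particular, consecutive moves are disjoint.
\end{lemma}

\begin{proof}
We have $w_0(J_{t+1})\cdots w_0(J_{t+k-1})=w_0(J_t)w_0$. The inverse of this element sends every positive root outside of $\Phi_{J_t}$ to a negative root. One of these roots has full support, so the element lies in no proper standard parabolic subgroup. This proves the first claim.

Now let $t<t'$ be consecutive uses of $s$, so $t'-t<k$. If no neighbor of $s$ is used in between, then $s$ is a right descent of $w_0(J_t)\cdots w_0(J_{t'-1})$. Since $s\in J_{t'}$, this contradicts the additivity of lengths.
\end{proof}

The \dfn{depth} $d_t(s)$ is the distance from $s$ to $S\setminus J_t$ in the Coxeter graph. The next lemma is Ungar's waiting-time argument.

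\begin{lemma}\label{LemBarrier}
If $s$ is used at a time $\tau\neq t$, then $|\tau-t|>d_t(s)$. If $s$ commutes with $w_0$, then
\[k\geq 2\sum_{t=1}^kd_t(s).\]
\end{lemma}

\begin{proof}
We prove the first statement by induction on $|\tau-t|$. It is obvious if $d_t(s)=0$. Otherwise, a neighbor $s'$ of $s$ is used at a time $\tau'$ strictly between $t$ and $\tau$, and $|\tau'-t|>d_t(s')\geq d_t(s)-1$.

Now let $t<t'$ be consecutive uses of $s$. A neighbor of $s$ is used at some time $\tau$ in between. The first statement gives $\tau-t\geq d_t(s)$ and $t'-\tau\geq d_{t'}(s)$. If $s$ commutes with $w_0$, then $d_t(s)$ has period $k$, and we can sum these inequalities over a period.
\end{proof}

The effect of a move on the coefficient $[v]_s$ depends only on the connected component of the move that contains $s$. We will often use the following bound.

\begin{lemma}\label{LemTypeA}
Suppose $W$ is simply laced. Let $K\subseteq S$ be a path with $p-1$ vertices on one side of $s$ and $q-1$ on the other. If $\langle v,\beta\rangle\in\{0,\pm1\}$ for all $\beta\in\Phi_K$, then $w_0(K)$ changes $[v]_s$ by at most $\min\{p,q\}$.
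\end{lemma}

\begin{proof}
The restriction of $v$ to $\Phi_K$ is represented by a binary word of length $p+q$, which $w_0(K)$ reverses. The change in $[v]_s$ is the net number of $1$'s passing from the first $p$ positions to the last $q$.
\end{proof}

The hypothesis holds if $v$ lies in the orbit of a minuscule weight or if $v\in\Phi\setminus\Phi_K$.

Ungar's theorem \cite{Ungar} says that $\Ung(A_{n-1})\geq 2\lfloor n/2\rfloor$. For $n\geq 4$, equality is attained by a regular polygon, together with its center when $n$ is odd. In type $I_2(m)$, all moves are singletons, so $\Ung(I_2(m))=m$.

The groups $B_n$ and $F_4$ are the fixed subgroups of the graph automorphisms of $A_{2n-1}$ and $E_6$. Under these embeddings, allowable sequences of the subgroup correspond to allowable sequences of the larger group whose moves are invariant under the automorphism \cite{Muhlherr,Castella}. Hence,
\begin{equation}\label{EqFold}
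\Ung(B_n)\geq\Ung(A_{2n-1})=2n\qquad\text{and}\qquad\Ung(F_4)\geq\Ung(E_6).
\end{equation}
Since $B_n$ has Coxeter number $2n$, this settles type $B$.

\section{Type $D$}\label{SecD}

Let $s_0,\ldots,s_{n-1}$ be the reflections in $\e_1+\e_2,\e_2-\e_1,\ldots,\e_n-\e_{n-1}$. We call the basis vectors \dfn{items}. If $(\e_j)_t=\pm\e_p$, we say the item $\e_j$ is in \dfn{place} $p$, with the indicated sign, at time $t$. After $k$ moves, every item has returned to its place, and those in places $2,\ldots,n$ have changed sign.

Suppose a move contains $s_0$ or $s_1$, and let $m\geq2$ be maximal such that it contains $s_2,\ldots,s_{m-1}$. If it contains both $s_0$ and $s_1$, then it only changes signs in places $1,\ldots,m$. If it contains just one of them, then it reverses these places, possibly with sign changes; we call this a \dfn{central reversal} of size $m$. Every other component of a move reverses an interval of places that avoids $1$ and changes no signs.

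\begin{proposition}
We have $\Ung(D_n)\geq 2n-4$. Moreover, $\Ung(D_4)=6$ and $\Ung(D_5)=8$.
\end{proposition}

\begin{proof}
Let $m$ be the largest size of a central reversal in our sequence, with $m=2$ if there is none. We place the barrier at $s_i$, where $i=\lfloor m/2\rfloor+1$. Say a move \dfn{catches} an item if the item starts in a place greater than $i$ and the move either changes its sign or brings it to a place at most $i$.

We claim that the move $J_t$ catches at most $d_t(s_i)$ items. It catches none if $s_i\notin J_t$. Otherwise, consider the component of $s_i$.
\begin{itemize}
\item If it reverses places $a,\ldots,c$ with $a\geq2$, then it catches $\min\{i-a+1,c-i\}\leq d_t(s_i)$ items.
\item If it is a central reversal of size $c$, then it catches $c-i$ items. Since $c\leq 2i-1$, we have $c-i=\min\{i-1,c-i\}\leq d_t(s_i)$.
\item If it is $\{s_0,\ldots,s_{c-1}\}$, then it catches $c-i=d_t(s_i)$ items.
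\end{itemize}
Call an item a \dfn{resident} if it is always in a place at most $i$. Every other item is caught at least once in each period. If there are $R$ residents, then Lemma~\ref{LemBarrier} gives $k\geq2(n-R)$.

If $m\geq3$, a central reversal of size $m$ keeps only $2i-m$ items in places at most $i$. Thus, $R\leq 2$, and $R\leq 1$ when $m=3$. If $m=2$ and there were two residents, then every move using $s_2$ would also use $s_0$ and $s_1$. All of these moves would cross the sum of the two residents, contrary to the first claim of Lemma~\ref{LemNeighbor}. We conclude that $k\geq 2n-4$, and that $k\geq 2n-2=h$ unless $m\geq4$.

It remains to rule out the case in which $n\leq 5$, $m\geq 4$, and $k<2n-2$. By symmetry, we may assume $s_1,s_2,s_3\in J_1$ and $s_0\notin J_1$. We claim that no move $J_t$ with $2\leq t\leq k$ contains $s_2$ and two of its neighbors. Since $k\leq7$, we may assume $t\leq4$ after reversing time around $J_{k+1}$ if necessary. Then $1$ and $t$ would be consecutive uses of $s_2$. By Lemma~\ref{LemNeighbor}, $s_1$ is not used at the times $2,\ldots,t$, so $s_0,s_3\in J_t$. The same lemma now shows that neither $s_0$ nor $s_3$ is used strictly between $1$ and $t$. Thus, no neighbor of $s_2$ is, which is a contradiction.

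The first move fixes the minuscule weight $\omega_{s_0}=\frac12(1,\ldots,1)$. The next $k-1$ moves lower its $s_2$-coefficient by $n-2$ in total. By the claim and Lemma~\ref{LemTypeA}, each lowers it by at most $1$. Hence, $s_2$ is used at least $n-1$ times per period, and $k\geq 2n-2$.
\end{proof}

The optimal sequences have two residents, which trade places twice.

\begin{proposition}
If $n\geq 6$, then $\Ung(D_n)\leq 2n-4$.
\end{proposition}

\begin{proof}
Let $P=\{s_4,s_6,s_8,\ldots\}$ and $Q=\{s_2,s_3\}\cup\{s_5,s_7,\ldots\}$. Begin with the sequence of length $2n-4$ that alternates between $P\cup\{s_0,s_1\}$ and $Q$. On the span of $\e_2,\e_4,\e_5,\ldots,\e_n$, the two corresponding longest elements are the factors of a bipartite Coxeter element of $B_{n-2}$. Thus, the product $g$ of all $2n-4$ factors negates this span. It fixes $\e_3$ and multiplies $\e_1$ by $(-1)^n$. Consequently, $w_0=g\tau_+\tau_-$, where $\tau_\pm$ is the reflection in $\e_1\pm\e_3$.

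Replace the first seven terms by
\[P\cup\{s_0\},\quad Q\cup\{s_1\},\quad P\cup\{s_0\},\quad Q,\quad P\cup\{s_1\},\quad Q\cup\{s_0\},\quad P\cup\{s_1\}.\]
Let $\tau=s_0s_1w_0(\{s_2,s_3\})s_0s_1$, which is the reflection in $\e_2+\e_4$. Then
\[s_0w_0(\{s_1,s_2,s_3\})s_0=\tau\tau_+\qquad\text{and}\qquad s_1w_0(\{s_0,s_2,s_3\})s_1=\tau\tau_-.\]
The replacement therefore inserts $\tau_+$ after the third factor and $\tau_-$ after the seventh. All of the original factors preserve the span of $\e_1$ and $\e_3$, and the product of the fourth through seventh acts trivially on it. Hence, the new product is $g\tau_+\tau_-=w_0$. The lengths of its factors sum to $(n-2)(n+1)+2=n(n-1)=\ell(w_0)$.
\end{proof}

\section{Type $H$}\label{SecH}

We need a greedy procedure for minimizing the number of occurrences of a generator in a word. A version of it appears in \cite{GGJNP}. Fix $s\in S$. One \dfn{round} replaces a vector by the $(S\setminus\{s\})$-antidominant member $v$ of its $W_{S\setminus\{s\}}$-orbit and then applies $s$. The procedure stops instead if $\langle v,\alpha_s\rangle\leq0$.

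\begin{lemma}\label{LemGreedy}
If the procedure performs $m$ rounds starting from a dominant vector $\lambda$, then every word whose product sends $\lambda$ to $w_0\lambda$ contains $s$ at least $m$ times.
\end{lemma}

\begin{proof}
Give $W\lambda$ the Bruhat order, with $\lambda$ on top. For each $r\in S$, the map $v\mapsto\min\{v,rv\}$ is order-preserving by the lifting property \cite[Chapter~2]{BB}. By induction on $j$, the $(S\setminus\{s\})$-antidominant vector obtained after $j$ rounds lies below every vector that can be reached with at most $j$ applications of $s$.
\end{proof}

\begin{proposition}
We have $\Ung(H_3)=10$ and $\Ung(H_4)=30$.
\end{proposition}

\begin{proof}
Write the Coxeter graph of $H_n$ as a path $s_1,\ldots,s_n$ whose last edge has label $5$. Let $s=s_n$ and $\phi=(1+\sqrt5)/2$. The orbit of $\alpha_s$ under $W_{S\setminus\{s\}}\cong S_n$ consists of $n$ roots with pairwise inner products $-1/\phi$. Record a vector by listing its inner products with these roots in decreasing order. A round negates the largest entry $\delta$ and adds $\delta/\phi$ to the others. Starting from $\omega_s$ in type $H_3$, we obtain
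\[(1,1,1),\ (\phi,\phi,-1),\ (\phi^2,0,-\phi),\ (\phi,0,-\phi^2),\ (1,-\phi,-\phi),\ (-1,-1,-1).\]
Starting from $\omega_s$ in type $H_4$, we obtain
\begin{gather*}
(1,1,1,1),\ (\phi,\phi,\phi,-1),\ (\phi^2,\phi^2,0,-\phi),\ (\phi^3,\phi,0,-\phi^2),\ (\phi^3,\phi^2,0,-\phi^3),\ (2\phi^2,\phi^2,-\phi,-\phi^3),\\
(3\phi+1,\phi,-1,-2\phi^2),\ (2\phi^2,\phi^2,-\phi,-3\phi-1),
\end{gather*}
followed by the negatives of these eight lists in reverse order. Starting from $\omega_{s_1}$ in type $H_4$, we obtain
\begin{gather*}
(\phi,0,0,0),\ (1,1,1,-\phi),\ (\phi,\phi,-1,-1),\ (\phi^2,0,0,-\phi),\\ (\phi,\phi,0,-\phi^2),\ (\phi^2,1,-\phi,-\phi),\ (\phi^2,0,0,-\phi^2),
\end{gather*}
followed by the negatives of the first six lists in reverse order. The three computations take $5$, $15$, and $12$ rounds.

Unless $J_t$ has type $H_3$, the element $w_0(J_t)$ has a word with $d_t(s)\in\{0,1,2\}$ occurrences of $s$. If there is no move of type $H_3$, then Lemmas~\ref{LemBarrier} and~\ref{LemGreedy} give $k\geq10$ for $H_3$ and $k\geq 30$ for $H_4$.

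Now suppose $W=H_4$ and $J_1$ has type $H_3$. This move fixes $\omega_{s_1}$ and crosses all roots orthogonal to it. The orbit $W\omega_{s_1}$ has $120$ elements. The group $W_{J_1}$ has order $120$ and has a fixed point in this orbit, so every vector of the orbit has a nontrivial stabilizer in $W_{J_1}$. In other words, every such vector is orthogonal to a root of $\Phi_{J_1}$. It follows that every move of type $H_3$ crosses a root orthogonal to $\omega_{s_1}$, so none of $J_2,\ldots,J_k$ has type $H_3$. These moves carry $\omega_{s_1}$ to its negative. Since $d_1(s)=3$, we find that $k\geq2(3+12)=30$.
\end{proof}

\section{Types $E$ and $F$}\label{SecE}

Let $r=n-4$. We label the Coxeter graph of $E_n$ as the path
\[x_2-x_1-b-y_1-\cdots-y_r\]
with one more vertex $z$ attached to $b$.

\subsection{Short Sequences}
Let
\[F=\{x_1,b,y_1,y_3\},\qquad G=\{x_2,z,y_2,y_4\},\qquad C=\{b,y_1,y_3\},\]
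where we omit vertices that do not exist. Using exponents for repetition, consider the sequences
\begin{align*}
E_6:&\quad (F,G)^4,\\
E_7:&\quad (F,G)^4,\ C,\ \{x_1,y_2\},\ C\cup\{x_2,z\},\ \{x_1,y_2\},\ C\cup\{x_2\},\ \{z,y_2\},\\
E_8:&\quad \big((F,G)^4,\ C,\ \{x_1,z,y_2,y_4\},\ C\cup\{x_2\},\ \{z,y_2,y_4\}\big)^2.
\end{align*}

\begin{proposition}\label{PropUpper}
These sequences are allowable. Thus, the Ungar numbers of $E_6$, $E_7$, $E_8$, and $F_4$ are at most $8$, $14$, $24$, and $8$, respectively.
\end{proposition}

\begin{proof}
Let $\rho=\sum_s\omega_s$. Table~\ref{TabNumbers} lists the numbers $\langle\rho_t,\alpha_s\rangle$. They are computed by the usual rule: a simple reflection adds its entry to the neighboring entries and then negates it. The entries indexed by $J_t$ are positive at time $t-1$, so lengths add. The final vector is $-\rho$, so the product is $w_0$. The sequence for $E_6$ is invariant under the graph automorphism, so it also yields a sequence for $F_4$.
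\end{proof}

\begin{table}[ht]
\footnotesize
\[\begin{array}{r|l|l|l}
t&E_6&E_7&E_8\\\hline
0&1,1,1,1,1;1&1,1,1,1,1,1;1&1,1,1,1,1,1,1;1\\
1&4,-1,-1,-1,4;5&4,-1,-1,-1,5,-1;5&4,-1,-1,-1,5,-1,2;5\\
2&-4,3,4,3,-4;-5&-4,3,4,4,-5,4;-5&-4,3,4,4,-5,6,-2;-5\\
3&6,-3,-4,-3,6;9&7,-4,-4,-3,10,-4;10&7,-4,-4,-3,12,-6,4;10\\
4&-6,3,5,3,-6;-9&-7,3,6,7,-10,6;-10&-7,3,6,9,-12,10,-4;-10\\
5&5,-3,-5,-3,5;7&9,-7,-6,-3,12,-6;12&11,-9,-6,-3,16,-10,6;14\\
6&-5,2,2,2,-5;-7&-9,2,6,9,-12,6;-12&-11,2,8,13,-16,12,-6;-14\\
7&1,-2,-2,-2,1;1&8,-9,-6,-2,11,-6;11&12,-13,-8,-2,19,-12,6;17\\
8&-1,-1,-1,-1,-1;-1&-8,-1,5,9,-11,5;-11&-12,-1,9,17,-19,13,-6;-17\\
9&&-8,13,-9,-5,8,-5;3&-12,25,-17,-9,20,-13,7;9\\
10&&5,-13,4,3,-8,3;3&13,-25,17,11,-20,14,-7;-9\\
11&&-5,6,-4,-3,5,-3;-3&-13,16,-11,-17,22,-14,7;19\\
12&&1,-6,2,2,-5,2;-3&-13,16,8,5,-22,15,-7;-19\\
13&&-1,-1,-2,-2,1,-2;1&16,-5,-8,-16,22,-15,8;18\\
14&&-1,-1,-1,-1,-1,-1;-1&-16,11,10,6,-22,15,-8;-18\\
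15&&&11,-6,-10,-11,20,-15,7;19\\
16&&&-11,5,9,9,-20,12,-7;-19\\
17&&&12,-9,-9,-5,15,-12,5;13\\
18&&&-12,3,4,10,-15,8,-5;-13\\
19&&&5,-10,-4,-3,10,-8,3;8\\
20&&&-5,-5,4,7,-10,5,-3;-8\\
21&&&-5,6,-7,-4,6,-5,2;3\\
22&&&1,-6,2,2,-6,3,-2;-3\\
23&&&-1,-1,-2,-2,1,-3,1;1\\
24&&&-1,-1,-1,-1,-1,-1,-1;-1
\end{array}\]
\caption{The numbers $\langle\rho_t,\alpha_s\rangle$ for $s=x_2,x_1,b,y_1,\ldots,y_r;z$.}\label{TabNumbers}
\end{table}

\subsection{The Lower Bound for $E_6$ and $F_4$}

\begin{proposition}
We have $\Ung(E_6)=\Ung(F_4)=8$.
\end{proposition}

\begin{proof}
By \eqref{EqFold} and Proposition~\ref{PropUpper}, it suffices to rule out $k\leq7$ in type $E_6$. Let $n_t=\ell(w_0(J_t))$, so $n_1+\cdots+n_k=36$.

Suppose first that all components of all moves have at most three vertices. A component with three vertices contains $b$ and contributes $6$ to $n_t$. Smaller components contribute at most $3/2$ per vertex. Consecutive moves are disjoint, so $n_t+n_{t+1}\leq10$. This gives $72\leq 10k$, a contradiction.

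We may now assume $J_1$ has a component $K$ with at least four vertices. We bound $n_2+n_3+n_4$ by a number $X$ depending on $K$. The same bound applies to the three moves preceding $J_{k+1}$, so $36\leq n_1+2X$. Up to the graph automorphism, the following cases are exhaustive. The restrictions in each come from Lemmas~\ref{LemNeighbor} and~\ref{LemBarrier}.

\medskip\noindent{\bf Case 1:} $K$ has type $A_4$, so $n_1\leq11$. If $K=\{x_2,x_1,b,z\}$, then $J_2\subseteq\{y_1,y_2\}$ and $J_3\subseteq\{b,y_1,y_2\}\setminus J_2$. If $K=\{x_2,x_1,b,y_1\}$, then $J_2\subseteq\{z,y_2\}$, and $J_3$ consists of at most one of $b,z$ and at most one of $y_1,y_2$. Either way, $n_2,n_3\leq3$ and $x_2\notin J_4$. If $b\in J_3$, then $J_4\subseteq\{x_1,z,y_1,y_2\}$. Otherwise, $J_4\subseteq\{z,b,y_1,y_2\}\setminus J_3$. Thus, $n_4\leq6$, and we can take $X=12$.

\medskip\noindent{\bf Case 2:} $K$ has type $D_4$, so $n_1=12$. Each of $J_2$ and $J_3$ consists of at most one of $x_1,x_2$ and at most one of $y_1,y_2$. Also, $z\notin J_4$. If $b\in J_4$, then $x_1$ or $y_1$ lies in $J_3$ and hence not in $J_4$. Thus, $n_4\leq7$, and we can take $X=11$.

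\medskip\noindent{\bf Case 3:} $K=S\setminus\{z\}$, so $n_1=15$. Here $J_2=\{z\}$, $J_3=\{b\}$, and $J_4\subseteq\{x_1,y_1,z\}$. We can take $X=5$.

\medskip\noindent{\bf Case 4:} $K=S\setminus\{y_2\}$, so $n_1=20$. Here $J_2=\{y_2\}$, $J_3=\{y_1\}$, and $J_4\subseteq\{b,y_2\}$. We can take $X=4$.

\medskip In every case, $n_1+2X<36$.
\end{proof}

\subsection{Moves That Contain $E_6$}
For the rest of this section, $W$ is $E_7$ or $E_8$. Then $w_0$ is central, so $J_{t+k}=J_t$. We first dispose of the largest moves.

\begin{lemma}\label{LemLarge}
If a move contains $\{x_2,x_1,b,z,y_1,y_2\}$, then $k\geq 18$ in type $E_7$ and $k\geq24$ in type $E_8$.
\end{lemma}

\begin{proof}
Assume this move is $J_1$. Then $d_1(b)\geq3$, and none of $J_2,\ldots,J_k$ crosses a root of $E_6$. The first move does not change the $b$-coefficient of $\omega=\omega_{y_r}$. The next $k-1$ moves lower this coefficient by $6$ in type $E_7$ and by $12$ in type $E_8$.

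In type $E_7$, the roots outside of $E_6$ have $y_3$-coefficient $\pm1$, so they contain no subsystem of type $A_2$. Hence, the components of $J_2,\ldots,J_k$ are singletons. Since $\omega$ is minuscule, at least six of these moves use $b$. Lemma~\ref{LemBarrier} gives $k\geq 2(3+6)$.

In type $E_8$, project onto the plane $\Pi$ orthogonal to $E_6$. This plane contains three pairs of opposite roots, which we call \emph{special}; one pair is $\pm\omega$. Every other root outside of $E_6$ projects to a vector of squared length $2/3$. A subsystem of type $A_j$ disjoint from $E_6$ projects to the set of differences of $j+1$ distinct points. Four points in the plane cannot be equidistant, so every such $A_3$ contains a special root. Every such $D_4$ contains all of the special roots: otherwise it would contain at most one special pair, and some $A_3$ inside it would contain none. An $A_4$ disjoint from $E_6$ would likewise contain all of the special roots. Three of its five points would then form an equilateral triangle, and the other two would both be its center. This is impossible.

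Thus, the components of $J_2,\ldots,J_k$ have type $A_1$, $A_2$, $A_3$, or $D_4$. By Lemma~\ref{LemTypeA}, a component of type $A_1$ or $A_2$ lowers $[\omega_t]_b$ by at most $1$, or by at most $2$ if it crosses $\omega$. A component of type $A_3$ lowers it by at most $2$, and one of type $D_4$ lowers it by at most $4$. In each case, the decrease is at most $1$ more than the number of special pairs crossed. Therefore, at least $12-3$ of these moves use $b$, and $k\geq2(3+9)$.
\end{proof}

From now on, we assume that no move contains $\{x_2,x_1,b,z,y_1,y_2\}$.

\subsection{Barrier Moves in $E_7$ and $E_8$}
A \dfn{barrier move} is a move that uses $y_1$. Given such a move, let $K$ be the component containing $y_1$, let $d$ be the depth of $y_1$, and put
\[p=1+|K\cap\{x_2,x_1,b,z\}|,\qquad q=|K\cap\{y_1,\ldots,y_r\}|.\]
If $K$ is a path, we say the move has type $\mathsf A_j$, where $j=\min\{p,q\}$. In this case, $d=\min\{j,2\}$, and we set $\varepsilon=0$. Otherwise, $K$ contains $x_1$ and $z$, and we say the move has type $\mathsf D_q$. In this case, $p\geq4$ and $d=\min\{q,3\}$, and we set $\varepsilon=1$. Note that $x_2\notin K$ in type $\mathsf D_q$ when $q\geq2$.

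In type $E_8$, let $\Omega$ be the set of roots. In type $E_7$, let $\Omega$ be the set of $56$ roots of $E_8$ whose $y_4$-coefficient is $1$. In both cases, $W$ acts on $\Omega$. The \dfn{level} of $\gamma\in\Omega$ is $[\gamma]_{y_1}$. The \dfn{top} level is $5$, and the \dfn{bottom} level is $-5$ in type $E_8$ and $0$ in type $E_7$. We call these two levels \dfn{extreme}. The central element $w_0$ reverses the order of the levels, and only barrier moves change levels. The top level has $r$ elements, which the subgroup generated by $y_2,\ldots,y_r$ permutes in the standard way. Only one of them is moved by $y_1$.

We need the following data from the list of roots of $E_8$ \cite[Plate~VII]{Bourbaki}. The table gives the range of the level of a root $\gamma$ when one other coefficient is prescribed. The ranges for negative coefficients are obtained by negation.
\begin{equation}\label{EqRanges}
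\begin{array}{c|ccccc}
&0&1&2&3&4\\\hline
{[\gamma]_{z}}&[-1,1]&[0,3]&[2,4]&[4,5]&\\
{[\gamma]_{x_1}}&[-1,1]&[0,2]&[1,4]&[3,4]&[4,5]\\
{[\gamma]_{x_2}}&[-2,2]&[0,4]&[3,5]&&\\
{[\gamma]_{y_2}}&[-1,1]&[0,2]&[2,3]&[3,5]&[5,5]\\
{[\gamma]_{y_3}}&[-2,2]&[0,3]&[2,5]&[5,5]&
\end{array}
\end{equation}
Furthermore, exactly one root of level $4$ has $[\gamma]_{x_1}=2$, and exactly one root of level $2$ has $[\gamma]_{x_2}=[\gamma]_{y_3}=0$.

We write $i\to i'$ for a transition from level $i$ to level $i'$. Call a transition \dfn{exceptional} if it is $4\to1$ or $-1\to-4$ under a move of type $\mathsf A$, or if it is $2\to-2$ under a move of type $\mathsf D_2$.

\begin{lemma}\label{LemLevels}
Consider a barrier move of type $\mathsf A_j$ or $\mathsf D_j$.
\begin{enumerate}[(a)]
\item It removes at most $j$ elements from the top level, and they land at level at least $4-\varepsilon$.
\item Suppose it lowers the level of an element by more than $d$, in a nonexceptional transition between nonextreme levels. Then the decrease is $d+1$, and the transition has the form
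\[\text{positive}\to\text{negative},\qquad\text{positive}\to0,\qquad\text{or}\qquad 0\to\text{negative}.\]
In the last two cases, either $p\geq4$ or $p,q\geq3$.
\item The number of elements of $\Omega$ on which it makes an exceptional transition is at most $2$ in type $\mathsf A_3$, at most $1$ in type $\mathsf D_2$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider $w_0(K)$, which preserves the coefficients indexed by $S\setminus K$. In type $\mathsf A_j$, it has a word with $j$ occurrences of $y_1$. In type $\mathsf D_j$, only $j$ elements of the top level fail to be orthogonal to $\Phi_K$. This gives the first part of (a). The second part follows from \eqref{EqRanges}, since $K$ omits $z$ or $x_1$ in type $\mathsf A$ and omits $y_2$ or $x_2$ in type $\mathsf D$.

We now list the possible decreases larger than $d$ between nonextreme levels.
\begin{itemize}
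\item In types $\mathsf A_1$ and $\mathsf A_2$, Lemma~\ref{LemTypeA} forces the element to lie in $\Phi_K$. The transition is then $1\to-1$ in type $\mathsf A_1$.
\item In types $\mathsf A_3$ and $\mathsf A_4$ with $z\notin K$, the table allows only $3\to0$ and $0\to-3$. If instead $x_1\notin K$, then the type is $\mathsf A_3$, and the table allows only $4\to1$ and $-1\to-4$. The $x_1$-coefficient is then $\pm2$.
\item In type $\mathsf D_1$, the $y_2$-coefficient is preserved. This leaves $2\to0$, $1\to-1$, and $0\to-2$.
\item In type $\mathsf D_2$, the $x_2$- and $y_3$-coefficients are preserved. This leaves $3\to0$ and $0\to-3$, along with $2\to-1$, $1\to-2$, and $2\to-2$ when both coefficients vanish.
\item In types $\mathsf D_3$ and $\mathsf D_4$, the $x_2$-coefficient is preserved. This leaves $4\to0$, $2\to-2$, and $0\to-4$.
\end{itemize}
This proves (b). Together with the uniqueness statements following \eqref{EqRanges}, it also proves (c).
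\end{proof}

Applying $w_0$ to part (a) shows that an element arriving at the bottom level comes from at most $1+\varepsilon$ levels above it. In particular, traveling from top to bottom takes at least three barrier moves, so every period contains at least three of them. It follows that any three consecutive barrier moves cross pairwise disjoint sets of roots.

\begin{lemma}\label{LemAdjacent}
If two consecutive barrier moves have parameters $(p,q)$ and $(p',q')$, then $p+p'\leq6$ and $q+q'\leq r+1$. Furthermore, three consecutive barrier moves cannot have types $\mathsf D,\mathsf A_1,\mathsf D$.
\end{lemma}

\begin{proof}
Let $L=S\setminus\{y_1\}$, which has type $A_4\times A_{r-1}$. Between two consecutive barrier moves, $u_t$ stays in a coset $uW_L$. In the factor $A_4$ of $u\Phi_L$, the two moves cross subsystems corresponding to subsets of sizes $p$ and $p'$ of a $5$-element set. No root is crossed twice, so these subsets share at most one element. Thus, $p+p'\leq6$. The factor $A_{r-1}$ gives $q+q'\leq r+1$ in the same way.

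The longest element of a move of type $\mathsf A_1$ lies in $W_Ly_1W_L$. Hence, the cosets before and after the move can be written as $uW_L$ and $uy_1W_L$. Suppose both adjacent barrier moves have type $\mathsf D$. They cross $u\Psi$ and $uy_1\Psi'$, where $\Psi$ and $\Psi'$ are subsystems of $A_4$ corresponding to $4$-element subsets. The reflection $y_1$ fixes the subsystem $A_2\times A_1$ of $A_4$ pointwise, and this subsystem corresponds to a partition of the $5$-element set into two blocks. The two subsets share at least three elements, two of which lie in the same block. This produces a root that is crossed twice.
\end{proof}

\subsection{The Lower Bounds for $E_7$ and $E_8$}
Let $\kappa=3$ in type $E_7$, and let $\kappa=7$ in type $E_8$. We first bound the cost of traveling between the extreme levels.

\begin{lemma}\label{LemTravel}
Let $\gamma\in\Omega$. Suppose $\gamma_t$ leaves the top level during a move with parameter $\varepsilon$, then remains at nonextreme levels, and then reaches the bottom level during a move with parameter $\varepsilon'$. The depths of the barrier moves strictly between these two moves sum to at least
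\[\kappa-\varepsilon-\varepsilon'-g,\]
where $g$ is the number of exceptional transitions that $\gamma_t$ makes along the way.
\end{lemma}

\begin{proof}
Define the \emph{progress} of an intermediate barrier move to be the amount by which it lowers the smallest level attained since $\gamma_t$ left the top. By Lemma~\ref{LemLevels}(a), the total progress is at least $3-\varepsilon-\varepsilon'$ in type $E_7$ and at least $8-\varepsilon-\varepsilon'$ in type $E_8$. Define the \emph{gain} of a move to be its progress minus its depth, reduced by $1$ more if the transition is exceptional.

By Lemma~\ref{LemLevels}(b), every gain is at most $1$. A move with gain $1$ starts at the smallest level attained so far, and its transition has one of the three forms listed there. (This includes the exceptional transition $2\to-2$.) In type $E_7$, the nonextreme levels are positive, so no gain is positive, and we are done.

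In type $E_8$, we must show that the total gain is at most $1$. If more than one move has gain $1$, then exactly two do; the first ends at level $0$, and the second starts at level $0$. Each satisfies $p\geq4$ or $p,q\geq3$, so they are not consecutive barrier moves by Lemma~\ref{LemAdjacent}. A barrier move between them makes no progress, so its gain is at most $-1$.
\end{proof}

The rest of the bound comes from the time spent at the extreme levels. An individual element can leave them quickly, so we average.

\begin{proposition}
We have $\Ung(E_7)=14$ and $\Ung(E_8)=24$.
\end{proposition}

\begin{proof}
Let $\Delta=\sum_{t=1}^kd_t(y_1)$. By Proposition~\ref{PropUpper} and Lemmas~\ref{LemBarrier} and~\ref{LemLarge}, it suffices to prove that $\Delta>\kappa+r$.

Let $\mathcal P$ be the set of pairs $\{\gamma,w_0\gamma\}\subseteq\Omega$ such that $\gamma_t$ has an extreme level for some $t$. A \emph{stay} of such a pair is a maximal interval of times at which this happens. No move goes directly from one extreme level to the other, and $\gamma_{t+k}=w_0\gamma_t$. Therefore, stays are finite, and we can consider them modulo $k$. The \emph{weight} of a stay is the sum of the depths of the barrier moves from the one that begins it through the one that ends it, inclusive. Let $\varepsilon_{\mathrm{in}}$ and $\varepsilon_{\mathrm{out}}$ be the parameters of these two moves.

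For each pair in $\mathcal P$, choose one passage of $\gamma_t$ from top to bottom as in Lemma~\ref{LemTravel}, and let $g(\gamma)$ count its exceptional transitions. The stays of the pair and the interior of this passage involve disjoint sets of moves modulo $k$. Since there is at least one stay, Lemma~\ref{LemTravel} yields
\begin{equation}\label{EqPair}
\Delta-\kappa-r\geq\sum_{\text{stays}}\big(\text{weight}-r-\varepsilon_{\mathrm{in}}-\varepsilon_{\mathrm{out}}\big)-g(\gamma).
\end{equation}

We sum \eqref{EqPair} over $\mathcal P$. A barrier move that removes $f$ elements from the top level ends $f$ stays, begins $f$ stays, and contributes to the weights of $r+f$ stays. Let $g$ be the number of elements of $\Omega$ on which it makes an exceptional transition. It contributes to $g(\gamma)$ for at most $g$ pairs. Hence,
\[|\mathcal P|(\Delta-\kappa-r)\geq\sum\sigma,\qquad\text{where}\qquad\sigma=d(r+f)-rf-2\varepsilon f-g\]
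and the sum ranges over the barrier moves in one period. The quantity $\sigma$ is decreasing in $f$, so Lemma~\ref{LemLevels} gives the following lower bounds for it.
\[\begin{array}{c|cccc|cccc}
&\mathsf A_1&\mathsf A_2&\mathsf A_3&\mathsf A_4&\mathsf D_1&\mathsf D_2&\mathsf D_3&\mathsf D_4\\\hline
E_7&1&4&1&&-1&-1&3&\\
E_8&1&4&0&0&-1&-1&3&0
\end{array}\]

We claim that $\sum\sigma>0$. Suppose first that there is no move of type $\mathsf D$. By Lemma~\ref{LemAdjacent}, two consecutive barrier moves cannot both have $q\geq3$. Thus, some move has type $\mathsf A_1$ or $\mathsf A_2$, and the claim follows.

Otherwise, consider the barrier moves between two successive moves of type $\mathsf D$. By Lemma~\ref{LemAdjacent}, there is at least one, and the first and last have $p\leq2$. If there is only one, it has type $\mathsf A_2$. In either case, these moves contribute at least $2$ to the sum. Each move of type $\mathsf D$ contributes at least $-1$, so the claim holds. Therefore, $\Delta>\kappa+r$.
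\end{proof}

This completes the proof of Theorem~\ref{ThmMain}.

\section{Directions}\label{SecDirections}

\begin{proof}[Proof of Corollary~\ref{CorDirections}]
Let $\Pi=(\ker\pi)^\perp$. This plane lies in no reflecting hyperplane. The lines spanned by $\pi(\Phi)$ correspond bijectively to the lines in which the reflecting hyperplanes meet $\Pi$. Let $k$ be the number of these lines. We have $k\geq2$ because $\Phi$ spans $V$.

After applying an element of $W$, we may assume $\Pi$ contains a point $v$ of the open fundamental chamber $\mathcal C$. Travel from $v$ to $-v$ along a half-circle in $\Pi$. Suppose we are in the chamber $u\mathcal C$ and arrive at one of the $k$ lines. The stabilizer of the point of arrival is $uW_Ju^{-1}$ for some nonempty $J\subseteq S$. We cross every reflecting hyperplane through that point, so we enter $uw_0(J)\mathcal C$. Each hyperplane is crossed exactly once along the half-circle. We have therefore produced an allowable sequence of length $k$, and $k\geq\Ung(W)$.

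The Coxeter plane has $k=h$ \cite[Sections~3.17--3.18]{Humphreys}, and the extremal point sets in type $A$ were recalled in Section~\ref{SecBarriers}. In type $E_6$, let
\[\lambda=\omega_{x_2}+\omega_{y_2}+\sqrt2\,\omega_z\qquad\text{and}\qquad\mu=\omega_{x_1}+\omega_{y_1}+\sqrt2\,\omega_b.\]
The element $w_0(F)$ fixes $\lambda$ and sends $\mu$ to $(2+\sqrt2)\lambda-\mu$. The element $w_0(G)$ fixes $\mu$ and sends $\lambda$ to $\mu-\lambda$. Thus, both elements preserve the plane spanned by $\lambda$ and $\mu$, and this plane produces the sequence $(F,G)^4$. It is fixed pointwise by the graph automorphism, so it also gives $k=8$ in type $F_4$.
\end{proof}

\section{Future Directions}\label{SecFuture}

Theorem~\ref{ThmMain} solves the combinatorial problem in every type. In three cases, however, we have not determined whether the optimum can be realized by a plane.

\begin{problem}
Find the minimum number of directions in Corollary~\ref{CorDirections} in types $D_n$ $(n\geq6)$, $E_7$, and $E_8$.
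\end{problem}

Our proof proceeds type by type, so it does not explain the pattern in the answer.

\begin{problem}
Give a uniform proof that $\Ung(W)$ is a degree of $W$.
\end{problem}

Finally, allowable sequences make sense in the lattice of regions of any simplicial hyperplane arrangement. It would be interesting to compute their minimum length for the restrictions of Coxeter arrangements and to compare it with the maximum size of a forward orbit of $\Pop$.

\begin{thebibliography}{99}

\bibitem{AZ} M. Aigner and G. M. Ziegler, \emph{Proofs from THE BOOK}, 6th ed. Springer, 2018.

\bibitem{BDH} E. Barnard, C. Defant, and E. J. Hanson, Pop-stack operators for torsion classes and Cambrian lattices. arXiv:2312.03959.

\bibitem{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter groups}. Springer, 2005.

\bibitem{Bourbaki} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}. Springer, 2002.

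\bibitem{Castella} A. Castella, Admissible submonoids of Artin--Tits monoids. arXiv:0804.0704.

\bibitem{DefantMeeting} C. Defant, Meeting covered elements in $\nu$-Tamari lattices. arXiv:2104.03890.

\bibitem{DefantCoxeter} C. Defant, Pop-stack-sorting for Coxeter groups. arXiv:2104.02675.

\bibitem{DKW} C. Defant, N. Kravitz, and N. Williams, The Ungar games. arXiv:2302.06552.

\bibitem{DefantLi} C. Defant and R. Li, Ungarian Markov chains. arXiv:2301.08206.

\bibitem{GGJNP} C. Gaetz, Y. Gao, P. Jiradilok, G. Nenashev, and A. Postnikov, Repeatable patterns and the maximum multiplicity of a generator in a reduced word. arXiv:2204.03033.

\bibitem{GP} J. E. Goodman and R. Pollack, A combinatorial perspective on some problems in geometry. \emph{Congr. Numer.}, {\bf 32} (1981), 383--394.

\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection groups and Coxeter groups}. Cambridge University Press, 1990.

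\bibitem{Muhlherr} B. M\"uhlherr, Coxeter groups in Coxeter groups. In \emph{Finite geometry and combinatorics}, London Math. Soc. Lecture Note Ser. 191, Cambridge University Press, 1993, 277--287.

\bibitem{Scott} P. R. Scott, On the sets of directions determined by $n$ points. \emph{Amer. Math. Monthly}, {\bf 77} (1970), 502--505.

\bibitem{Shen} E. Shen, Tighter bounds on the expected absorbing time of Ungarian Markov chains. arXiv:2405.11728.

\bibitem{Ungar} P. Ungar, $2N$ noncollinear points determine at least $2N$ directions. \emph{J. Combin. Theory Ser. A}, {\bf 33} (1982), 343--347.

\end{thebibliography}

\end{document}
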